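# Strongly nonnegative curvature by completing squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the three main theorems of Bettiol and Mendes on strongly nonnegative curvature. Connected sums of rank one symmetric spaces and the cohomogeneity one manifolds of Grove and Ziller are treated with one explicit metric and one inequality. The argument also closes a gap in the original proof for the Cayley plane.

## 1. Introduction

A Riemannian manifold has *strongly nonnegative curvature* if at each point its curvature operator becomes positive semidefinite after adding some 4-form. We prove the main results of [BM] at full strength.

**Theorem A.** *The connected sum of any two compact rank one symmetric spaces of the same dimension, with any orientations, admits a metric with strongly nonnegative curvature.*

**Theorem B.** *Every cohomogeneity one manifold of a compact Lie group whose nonprincipal orbits have codimension at most 2 admits an invariant metric with strongly nonnegative curvature.*

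**Theorem C.** *Let $(M,g)$ be a complete open manifold with strongly nonnegative curvature and soul $S$. Then $M$ has a complete metric with strongly nonnegative curvature for which $S$ is still a soul, and which is a product $\nu_1(S)\times[1,\infty)$ outside a compact neighborhood of $S$.*

Here $\nu_1(S)$ is the unit normal bundle. These theorems underlie the statement in [BM] that all nonnegatively curved manifolds known at the time admit strongly nonnegative curvature.

**Previous work.** For $\sec\ge0$, the three theorems are due to Cheeger [Ch], Grove and Ziller [GZ], and Guijarro [Gu]. To my knowledge, the only proofs of the strong versions are those of [BM], which I cite with the numbering of the arXiv version.

Those proofs track 4-forms through an operator version of O'Neill's formula. They first enlarge a metric on a group $G$, and then shrink it again by passing to a quotient $G\times_KV$. Theorem B controls the enlargement by a semi-Riemannian submersion. Theorem A uses a separate disk bundle lemma and the openness of strongly positive curvature. Theorem C quotes Guijarro's construction.

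**What is new.**

1. Theorems A and B both follow from one inequality, Proposition 2, which compares an explicit metric on a vector bundle directly with the desired boundary metric. This replaces all three technical lemmas of [BM] (3.1, 3.2 and 4.1). There is no enlarging and shrinking, no semi-Riemannian geometry, and no 4-form to compute.
2. The disk bundle lemma [BM, Lemma 4.1] is false as stated for the Cayley plane, the case for which it was introduced. The appendix gives a counterexample. Section 5 proves this case of Theorem A, using only the Riemannian submersion $S^{15}(1)\to S^8(\frac12)$.
3. For Theorem C the idea remains Guijarro's convex hypersurface. We write it as a single level set, which makes smoothness and convexity immediate, so nothing needs to be quoted from [Gu].

**Credits and inputs.** Gluing along round or normal homogeneous cylinders is the strategy of [Ch] and [GZ]. The reformulation by sums of squares is known; see [BKM]. Connection metrics with $\sec\ge0$ were studied through O'Neill's equations by Strake and Walschap [SW], Yang [Ya] and Tapp [Ta].

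Besides textbook material, including O'Neill's equations, the structure of cohomogeneity one manifolds and the soul theorem, we use only Perelman's flat strip theorem. It is stated in Section 6 and is needed only for Theorem C.

## 2. Sums of squares

Put $R(X,Y,Z,W)=\langle([\nabla_X,\nabla_Y]-\nabla_{[X,Y]})Z,W\rangle$ and $\kappa(X,Y)=R(X,Y,Y,X)$. For functions of two tangent vectors $X,Y$ at a point, write $p\succeq q$ if $p-q$ is a finite sum of squares of alternating bilinear forms.

**Lemma 1.** *The curvature is strongly nonnegative at a point if and only if $\kappa\succeq0$ there. The set of such points is closed.*

*Proof.* Let $\mathcal R$ be the curvature operator. If $\mathcal R+\omega\ge0$, diagonalize it and evaluate on $X\wedge Y$, where $\omega$ contributes nothing.

Conversely, let $\kappa=\sum\alpha_i^2$, and let $\omega$ be the total antisymmetrization of $T=\sum\alpha_i\otimes\alpha_i$. Then $T-\omega$ satisfies the Bianchi identity and has the same sectional curvatures as $\mathcal R$. Hence $\mathcal R+\omega=T\ge0$.

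Finally, $\operatorname{tr}(\mathcal R+\omega)=\operatorname{tr}\mathcal R$. So along a convergent sequence of points the semidefinite operators $\mathcal R+\omega$ are bounded, and a subsequence converges. ∎

By *completing the square* we mean the following. If $\alpha,\beta$ are alternating bilinear maps into a Euclidean space and $\lambda>0$, then
$$2\langle\alpha,\beta\rangle+\lambda^{-1}|\beta|^2\succeq-\lambda|\alpha|^2 .$$

## 3. One metric and one inequality

Let $E\to B$ be a Euclidean vector bundle of rank $k$, with a metric connection, over a compact Riemannian manifold. Its unit sphere bundle $P$ has the metric $g_P=g_H+g_V$. Here $g_H$ is lifted from $B$ to the horizontal spaces, and $g_V$ is the unit round metric on the fibers. On $E\setminus B=(0,\infty)\times P$ consider
$$g=dt^2+g_H+\varphi(t)^2g_V. \tag{1}$$

To define $\varphi$, fix $\delta>0$ and let $\Psi(r)=\int_0^re^{\rho^2/(2\delta)}\,d\rho$. Choose a smooth concave function $f$ on $[0,\infty)$ with $f(t)=t$ near $0$ and $f(t)=\Psi(1)$ for large $t$. Set
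$$\varphi=\Psi^{-1}\circ f,\qquad s=\varphi^2\in[0,1].$$

Near $0$ we have $\varphi=\Psi^{-1}$, which is odd with derivative $1$ at $0$. So $g$ extends smoothly to $E$. For large $t$ it is the product $dt^2+g_P$. Both $E\to B$ and $P\to B$ are Riemannian submersions with totally geodesic fibers [Be, 9.59].

The function $f'=e^{s/(2\delta)}\varphi'$ is nonincreasing and takes values in $[0,1]$. Hence $\varphi''+\varphi\varphi'^2/\delta\le0$ and $\varphi'^2\le e^{-s/\delta}\le\delta/(s+\delta)$. That is, for $t>0$,
$$-\frac{\varphi''}{\varphi}\ge\frac{\varphi'^2}{\delta},\qquad \frac{1-\varphi'^2}{s}\ge\frac1{s+\delta}. \tag{2}$$

Write two tangent vectors at a point $(t,p)$ with $t>0$ as
$$X=x+a\,\partial_t+u/\varphi,\qquad Y=y+b\,\partial_t+v/\varphi,$$
with $x,y$ horizontal and $u,v$ vertical in $T_pP$. Extend $x,y$ to basic fields, that is, horizontal lifts of fields on $B$. Let $Z=A_xy=\frac12[x,y]^{\rm vert}$ be O'Neill's tensor.

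Along a fiber of $E$, the field $Z$ is linear: $Z(e)=\Omega_{xy}e$, where the skew map $\Omega_{xy}$ is $-\frac12$ times the curvature of the connection. Let $\zeta$ be the 1-form dual to $Z$ on the unit sphere of the fiber, so that
$$d\zeta(u,v)=2\langle\Omega_{xy}u,v\rangle .$$

**Proposition 2.** *The metric (1) satisfies, with all norms taken in $g_P$,*
$$\kappa(X,Y)\succeq\kappa_P(x+\varphi u,\,y+\varphi v)+(3-3s-9\delta)|Z|^2+3(1-s)\,d\zeta(u,v)+\Big(\frac1{s+\delta}-s^2\Big)|u\wedge v|^2 .$$

*Proof.* **Step 1: expand.** Consider any Riemannian submersion with totally geodesic fibers. Let $x,y,z$ be basic and $U,W$ vertical. Let $Z^\flat$ be the 1-form on a fiber dual to $Z=A_xy$. The vector $\nabla_Ux=A_xU$ is horizontal, and $\langle A_xU,z\rangle=-\langle U,A_xz\rangle$.

O'Neill's equations [Be, 9.28] say that $R$ vanishes when one argument is horizontal and three are vertical, and that
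$$\kappa(x,y)=\kappa_B(x,y)-3|Z|^2,\qquad \kappa(x,U)=|A_xU|^2,\qquad\kappa(U,W)=\kappa_{\rm fib}(U,W).$$
They also give $R(x,y,z,U)=\pm\langle(\nabla_zA)_xy,U\rangle$, with a universal sign that will not matter.

Since $\langle\nabla_Wy,x\rangle=Z^\flat(W)$, the definition of $R$ gives
$$R(U,W,y,x)=dZ^\flat(U,W)-\langle A_xU,A_yW\rangle+\langle A_xW,A_yU\rangle. \tag{3}$$
The terms of $\kappa(x+U,y+W)$ with exactly two vertical arguments are
$$\kappa(x,W)+\kappa(y,U)+2R(U,W,y,x)-2R(y,U,W,x).$$
Polarization of $\kappa(x,U)=|A_xU|^2$ and the Bianchi identity give, respectively,
$$\begin{aligned}R(x,U,W,y)+R(y,U,W,x)&=\langle A_xU,A_yW\rangle+\langle A_xW,A_yU\rangle,\\ R(x,U,W,y)-R(y,U,W,x)&=R(U,W,y,x).\end{aligned}$$
So those terms add up to
$$|A_xW|^2+|A_yU|^2-\langle A_xU,A_yW\rangle-\langle A_xW,A_yU\rangle+3R(U,W,y,x). \tag{4}$$
Substituting (3) and adding the remaining terms,
$$\kappa(x+U,y+W)=\kappa_{\rm fib}(U,W)-3|Z|^2+3\,dZ^\flat(U,W)+\Phi, \tag{5}$$
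where
$$\Phi=\kappa_B(x,y)+2R(x,y,y,U)+2R(y,x,x,W)+|A_xW+A_yU|^2-4\langle A_xU,A_yW\rangle .$$

**Step 2: subtract.** Apply (5) twice: to $E$ with $U=a\partial_t+u/\varphi$ and $W=b\partial_t+v/\varphi$, and to $P$ with $U=\varphi u$ and $W=\varphi v$.

The term $\Phi$ is the same in both cases. Indeed, it involves $U$, $W$ and the fiber metric only through inner products of $U$ and $W$ with fields of the form
$$A_xy\qquad\text{and}\qquad((\nabla_zA)_xy)^{\rm vert}=[z,A_xy]-A_{\nabla^B_zx}\,y-A_x\nabla^B_zy .$$
These fields depend only on the base metric and the horizontal distribution, so on $(0,\infty)\times P$ they are the fields of $P$. Moreover $g(a\partial_t+u/\varphi,\,\cdot\,)=g_P(\varphi u,\,\cdot\,)$ on vertical vectors of $P$, and likewise for $v$.

Put $w=av-bu$. On $E$ the fiber metric is $dt^2+\varphi^2g_V$, and $Z^\flat=\varphi^2\zeta$. So the other terms of (5) are
$$\frac{1-\varphi'^2}{s}|u\wedge v|^2-\frac{\varphi''}{\varphi}|w|^2-3s|Z|^2+3\,d\zeta(u,v)+6\varphi'\langle Z,w\rangle .$$
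On $P$ they are $s^2|u\wedge v|^2-3|Z|^2+3s\,d\zeta(u,v)$. Subtract, apply (2), and complete the square:
$$6\varphi'\langle Z,w\rangle+\delta^{-1}\varphi'^2|w|^2\succeq-9\delta|Z|^2 .\qquad∎$$

By Lemma 1, it suffices in what follows to check $\kappa\succeq0$ for $t>0$.

## 4. Proof of Theorem B

Fix a bi-invariant metric $Q$ on the group $G$, and give the principal orbit $G/H$ the quotient metric. Equivariant diffeomorphisms between such quotients are induced by right translations, so they are isometries.

A cohomogeneity one manifold is one of the following:

- $G/H\times\mathbb R$, or the mapping torus of an equivariant diffeomorphism of $G/H$;
- a vector bundle $E=G\times_K\mathbb R^k$ with $K/H=S^{k-1}$;
- the union of the disk bundles of two such $E$, glued equivariantly.

In the first case take the local product metric; formula (6) below shows that $\kappa\succeq0$. In the other cases $k\le2$ by hypothesis. It suffices to give $E$ an invariant metric with $\kappa\succeq0$ whose end is the product of $G/H$ and a half-line.

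Split $\mathfrak g=\mathfrak k\oplus\mathfrak m$ and $\mathfrak k=\mathfrak h\oplus\mathfrak p$ orthogonally. The left translates of $\mathfrak m$ define an invariant connection on $E\to G/K$, with $Z=\frac12[x,y]_{\mathfrak p}$ at $eH$. If $k=2$, rescale $Q$ so that the circle $K/H$ has length $2\pi$; this is undone at the end by rescaling the metric on $E$. The quotient metric on $P=G/H$ is then $g_P$. So the metric (1) is invariant and has the required end.

O'Neill's formula for $G\to G/H$ gives, for $X'=x+\varphi u$ and $Y'=y+\varphi v$,
$$\kappa_P(X',Y')=\tfrac14\big|[X',Y']\big|^2+\tfrac34\big|[X',Y']_{\mathfrak h}\big|^2. \tag{6}$$
Since $\dim\mathfrak p\le1$ and $[\mathfrak p,\mathfrak m]\subset\mathfrak m$, we have $[X',Y']_{\mathfrak p}=[x,y]_{\mathfrak p}=2Z$. Hence $\kappa_P(X',Y')\succeq|Z|^2$. Also $u\wedge v=0$ and $d\zeta(u,v)=0$. Proposition 2 with $\delta=\frac19$ gives
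$$\kappa\succeq(4-3s-9\delta)|Z|^2=3(1-s)|Z|^2\succeq0 .\qquad∎$$

## 5. Proof of Theorem A

A real, complex, quaternionic or Cayley projective space of dimension $d$, with a point removed, is the Hopf vector bundle $E\to B$ of rank $k=1,2,4$ or $8$. Its unit sphere bundle is the Hopf fibration $P=S^{d-1}\to B$. Inversion identifies $E\setminus B=\mathbb R^d\setminus0$ with the punctured affine chart at the removed point. For the sphere $S^d$, take $B$ to be a point and $E=\mathbb R^d$.

For the unit round metric, $P\to B$ is a Riemannian submersion whose fibers are great spheres. Horizontal transport is therefore isometric on the fibers. It defines a metric connection on $E$ for which $g_P$ is the round metric.

Thus (1) ends in a round cylinder. Truncating two such ends and gluing them by an element of $O(d)$ gives the connected sum, with either orientation. It remains to prove $\kappa\succeq0$ for small $\delta$.

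Put $\xi=x\wedge v+u\wedge y$. Since $P$ is round,
$$\kappa_P(x+\varphi u,y+\varphi v)=|x\wedge y|^2+s|\xi|^2+s^2|u\wedge v|^2,$$
and Proposition 2 reads
$$\kappa\succeq|x\wedge y|^2+(3-3s-9\delta)|Z|^2+s|\xi|^2+3(1-s)\,d\zeta(u,v)+\frac{|u\wedge v|^2}{s+\delta}. \tag{7}$$
For spheres and real projective spaces $Z\equiv0$, and we are done. For $k=2,4,8$ we absorb $d\zeta(u,v)$ using two identities:
$$|\xi|^2+d\zeta(u,v)=|A_xv-A_yu|^2,\qquad|d\zeta|^2=2(k-2)|Z|^2. \tag{8}$$
Here $|d\zeta|^2=\sum_{i<j}d\zeta(e_i,e_j)^2$ for an orthonormal basis of the vertical space at $p$.

For the first identity, note that on the round sphere $R(u,v,y,x)=0$ and the expression (4) equals $|\xi|^2$. By (3), $d\zeta(u,v)=\langle A_xu,A_yv\rangle-\langle A_xv,A_yu\rangle$. Add this to (4).

For the second, $3|Z|^2=\kappa_B(x,y)-|x\wedge y|^2$ is constant along the fiber of $P$. So the skew matrix $\Omega_{xy}$ is $|Z|$ times an orthogonal matrix, and the squares of its entries sum to $k|Z|^2$. Deleting the row and column of the unit vector $p$ leaves the sum $(k-2)|Z|^2$. Now use $d\zeta(u,v)=2\langle\Omega_{xy}u,v\rangle$.

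Let $c=\max(0,3-4s)$, so that $0\le3(1-s)-c\le s$. The first identity in (8) gives
$$s|\xi|^2+3(1-s)\,d\zeta(u,v)\succeq c\,d\zeta(u,v).$$
Completing the square and using the second identity,
$$c\,d\zeta(u,v)+\frac{|u\wedge v|^2}{s+\delta}\succeq-\frac{(s+\delta)c^2}{4}|d\zeta|^2=-\frac{k-2}2(s+\delta)c^2|Z|^2 .$$
Since $\frac{k-2}2c^2\le27$, inequality (7) yields
$$\kappa\succeq|x\wedge y|^2+\Big(3-3s-\frac{k-2}2sc^2-36\delta\Big)|Z|^2 .$$

**The cases $k=2,4$.** We have $sc\le1$, so $sc^2\le c\le3-3s$. Hence $\kappa\succeq|x\wedge y|^2-36\delta|Z|^2$. The vector $Z$ is a linear function of $x\wedge y$, and $P$ is compact. So for small $\delta$ the right side is a positive definite quadratic form evaluated on $x\wedge y$, and $\kappa\succeq0$.

**The case $k=8$.** Here $B=S^8(\frac12)$ has constant curvature $4$, so $|Z|^2=|x\wedge y|^2$ and
$$\kappa\succeq(4-3s-3sc^2-36\delta)|Z|^2 .$$
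If $s\ge\frac34$, then $c=0$ and $4-3s\ge1$. If $s\le\frac34$, then
$$4-3s-3s(3-4s)^2=\tfrac1{16}+12\big(s-\tfrac38\big)^2+\tfrac34(3-4s)(1-4s)^2\ge\tfrac1{16}.$$
So $\delta=\frac1{576}$ gives $\kappa\succeq0$. ∎

## 6. Proof of Theorem C

By the soul theorem [CG], there is a diffeomorphism $M\cong\nu(S)$ that is the identity on $S$. Perelman's theorem [Pe] says the following. If $\gamma$ is a geodesic in $S$ and $\nu$ is a parallel unit normal field along it, then $(\sigma,t)\mapsto\exp(t\nu(\sigma))$, $t\ge0$, is a flat, totally geodesic immersed half-plane.

**A convex function.** Let $r$ be the distance to $S$. By Perelman's theorem, the Jacobi fields $J$ along a normal geodesic with $J(0)\in TS$ and $J'(0)=0$ are parallel. Near $S$ they therefore satisfy $\nabla_J\operatorname{grad}r^2=2rJ'=0$. So $\operatorname{Hess}r^2$ has at least $\dim S$ zero eigenvalues.

Along $S$ it has $\operatorname{codim}S$ eigenvalues equal to $2$, and these stay positive nearby. Hence $\operatorname{Hess}r^2\ge0$ on $\{r\le\varepsilon\}$, for some $\varepsilon>0$ below the normal injectivity radius.

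**The hypersurface.** Choose a smooth convex function $h$ on $\mathbb R$ with $h=0$ on $[0,\infty)$ and $h'<0$ on $(-\infty,0)$. Set
$$N=\{(q,t)\in M\times\mathbb R:\ r(q)^2+h(t)=\varepsilon^2\}.$$
At each point of $N$, either $h'\neq0$ or $r=\varepsilon$. So $N$ is a regular level set. It is closed in $M\times\mathbb R$, hence complete. Its part with $t\le0$ is compact, and its part with $t\ge0$ is the product $\{r=\varepsilon\}\times[0,\infty)$.

The defining function has positive semidefinite Hessian along $N$. So the shape operator is $L^2$ for some symmetric $L$, and the Gauss equation gives
$$\kappa_N(X,Y)=\kappa_{M\times\mathbb R}(X,Y)+|LX\wedge LY|^2\succeq0 .$$

Parametrize the plane curve $\rho^2+h(t)=\varepsilon^2$ by arclength $\tau$, with $\rho(\tau)$ odd, $t(\tau)$ even and $\rho'(0)=1$. The map
$$\tau\nu\mapsto\big(\exp(\rho(\tau)\nu),\,t(\tau)\big),\qquad\nu\in\nu_1(S),\ \tau\ge0,$$
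is a diffeomorphism $\nu(S)\to N$. Pull the metric back to $M\cong\nu(S)$. By the Gauss lemma it has the form $d\tau^2+g_\tau$, with $g_\tau$ independent of $\tau$ for large $\tau$.

**The soul.** In the new metric the radial curves are rays, and $d(q,z)\ge\tau(z)-\tau(q)$. The two sides differ by $o(1)$ as $z\to\infty$ in an end containing a radial ray through $q$, because that end is a product with compact cross-section.

Fix $q_0\in S$. Every end contains a radial ray from $q_0$. So the Busemann function of any ray $\gamma$ from $q_0$ satisfies
$$b_\gamma(q)=\lim_{T\to\infty}\big(d(q_0,\gamma(T))-d(q,\gamma(T))\big)\le\tau(q),$$
with equality for a suitable radial ray. The Cheeger–Gromoll exhaustion function $\sup_\gamma b_\gamma$ is therefore $\tau$. Its minimum set $S$ has no boundary, so $S$ is the soul obtained from $q_0$. ∎

## Appendix. A counterexample to [BM, Lemma 4.1]

Nothing above depends on this appendix.

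The lemma concerns a left-invariant, right-$K$-invariant metric $L$ on $G$ that induces strongly nonnegative curvature on $G/H$. It asserts that $L+dt^2+f(t)^2d\theta^2$ induces strongly nonnegative curvature on $G\times_KV$ whenever $f$ is smooth and odd, $f'(0)=1$, and $f>0$, $f''\le0$ for $t>0$.

Take $(G,K,H)=(\mathrm{Spin}(9),\mathrm{Spin}(8),\mathrm{Spin}(7))$, let $L$ induce the unit round metric on $S^{15}$, and let $f(t)=t$. The quotient metric has the form (1) with $\varphi^2=t^2/(1+t^2)$. Its fibers have curvature $3$ at the origin. On the zero section the fields in Step 2 of Proposition 2 vanish, so (5) becomes
$$\kappa(x+U,y+W)=4|x\wedge y|^2+6\langle\Omega_{xy}U,W\rangle+3|U\wedge W|^2 .$$

Regard $\Omega$ as a map $\Lambda^2T_bS^8\to\Lambda^2E_b$. It is equivariant between irreducible 28-dimensional representations of $\mathrm{Spin}(8)$. For orthonormal $x,y$, the matrix $\Omega_{xy}$ is orthogonal by Section 5, so it has norm $2$ as a 2-form. By Schur's lemma, $\Omega$ is twice an isometry.

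Suppose $\kappa=\sum\alpha_i^2$. Since $\kappa(x,W)=0$, each $\alpha_i$ has the form $\beta_i(x,y)+\gamma_i(U,W)$. Comparing terms and summing over orthonormal bases gives
$$\sum|\beta_i|^2=4\cdot28,\qquad\sum|\gamma_i|^2=3\cdot28,\qquad\sum\beta_i\otimes\gamma_i=3\Omega .$$
Pair the last equation with $\Omega$ and apply Cauchy–Schwarz:
$$12\cdot28=\sum\langle\Omega\beta_i,\gamma_i\rangle\le2\sqrt{12}\cdot28 .$$
This is false, so the metric does not have strongly nonnegative curvature.

The step that fails in [BM] is the last equality of (4.2). It omits the contribution of $V$ to the $\mathfrak h$-component of the $A$-tensor.
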